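\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\w}{\mathrm{w}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{An Elementary Proof of the Gaussian Measurement Bound\\ for Weighted $\ell_1$-Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mansour and Saab bounded the number of Gaussian measurements that weighted $\ell_1$ minimization needs in order to recover sparse signals from an imperfect support estimate. Their proof rests on Gordon's escape through the mesh theorem, and hence on a Gaussian min-max comparison inequality and on concentration of measure. We give a short, self-contained proof that uses none of these tools and no conic duality. We add the measurements one at a time and show, by calculus along a line, that each one shrinks a certain exponential moment by a fixed factor. No constant is lost, and the failure probability improves from $\epsilon$ to $\epsilon^2$.
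\end{abstract}

\section{Introduction}

Suppose that a $k$-sparse vector $x\in\R^N$ is observed through $y=Ax$, where $A\in\R^{m\times N}$, and that we have a guess $\Tt\subset\{1,\dots,N\}$ for its support. One can exploit the guess by fixing $\w\in[0,1]$ and solving
\begin{equation}\label{eq:wl1}
\min_z\ \|z\|_{1,\w}\quad\text{subject to}\quad Az=y,
\qquad\text{where}\quad \|z\|_{1,\w}:=\w\|z_{\Tt}\|_1+\|z_{\Tt^c}\|_1 .
\end{equation}
Mansour and Saab \cite{MS} characterized the success of \eqref{eq:wl1} by a weighted version of the null space property \cite{CDD}. Their main technical theorem gives an explicit number of rows beyond which a Gaussian matrix has this property. For $\w=0$, a fixed support, and a guess with $s$ errors, that number is of order $k+s\ln(eN/k)$. In this note we prove the theorem, with its constants, from first principles.

\subsection{Prior work}

Recovery with support information was analyzed by Vaswani and Lu \cite{VL}, Khajehnejad et al.\ \cite{KXAH}, and Friedlander et al.\ \cite{FMSY}, among others. The Gaussian bound of \cite{MS} follows the route opened by Rudelson and Vershynin \cite{RV} and refined in \cite{Stojnic09,CRPW,FR}. One estimates the Gaussian width of the set of bad vectors through a dual cone, and then applies Gordon's theorem \cite{Gordon}. Bah and Ward \cite{BW} rederived the bound for general weights and noisy data by the same route. All proofs of it that we know of use Gordon's theorem. From these works we keep the idea of soft thresholding. Our estimate \eqref{eq:soft} is an exponential version of the second moment computation in \cite[Section 9.2]{FR}.

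For the unweighted problem, other approaches use polytope angles \cite{DT} or the Rice method \cite{ADM}. Stojnic \cite{Stojnic13} works with exponential moments, as we do, but combines them with a Gaussian comparison inequality.

The closest relatives of our key step, Lemma~\ref{lem:row}, lie in conic integral geometry. McCoy and Tropp \cite{MT} showed that the exponential moment of the squared length of a Gaussian vector projected onto a convex cone is the generating function of the intrinsic volumes of the cone. The Crofton formula describes how these volumes shift under a random hyperplane section; see \cite{ALMT}, and see \cite{AL} for the relation to Gordon's inequality. That theory concerns convex cones, whereas the vectors violating a null space property form a cone that is in general not convex. Lemma~\ref{lem:row} is a counterpart for arbitrary compact subsets of the sphere, proved without intrinsic volumes. We have not found it in the literature. Its proof rotates a pair of Gaussian vectors, a device familiar from the Maurey--Pisier argument \cite{Pisier}.

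\subsection{Notation and preliminaries}

Throughout, $1\le k\le N$, $C>0$ and $0<\epsilon<1$. A Gaussian vector or matrix has independent $\mathcal N(0,1)$ entries. The vector $h_T$ agrees with $h$ on $T$ and vanishes elsewhere, $T\triangle\Tt$ is the symmetric difference, and $z_+=\max(z,0)$. As in \cite{MS}, we define $\rho$ and $\alpha$ by $|\Tt|=\rho k$ and $|T\cap\Tt|=\alpha\rho k$, and $s$ is an upper bound on the number of errors $|T\triangle\Tt|$. We abbreviate
\[
L:=\ln(eN/k),\qquad \kappa:=\frac{k}{\sqrt{2\pi e^3}\,L},\qquad
\sigma:=\big(\w^2-2\w(1-\alpha)\big)\rho k+s .
\]
Both null space properties of \cite{MS} are phrased through the inequality
\begin{equation}\label{eq:nsp}
\w\|h_T\|_1+(1-\w)\|h_S\|_1\le C\|h_{T^c}\|_1 .
\end{equation}

\begin{defn}[\cite{MS}]
The matrix $A$ satisfies $\w$-NSP$(T,\Tt,C)$ if \eqref{eq:nsp} holds with $S=T\triangle\Tt$ for all $h\in\ker A$. It satisfies $\w$-NSP$(k,s,C)$ if \eqref{eq:nsp} holds for all $h\in\ker A$ and all sets with $|T|\le k$ and $|S|\le s$.
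\end{defn}

Results of \cite{MS} are numbered as in its December 2014 arXiv version.

\subsection{Main contributions}

\noindent{\bf The measurement bound:} Our main contribution is a new proof of the following theorem.

\begin{thm}[{\cite[Theorem 13]{MS}}]\label{thm:main}
Fix $T,\Tt\subset\{1,\dots,N\}$ with $|T|\le k$ and $|T\triangle\Tt|\le s$. If
\begin{equation}\label{eq:m}
\frac{m}{\sqrt{m+1}}\ \ge\ \sqrt{s+\alpha\rho k}+C^{-1}\sqrt{2\sigma L}+\sqrt{\kappa}+\sqrt{2\ln\epsilon^{-1}},
\end{equation}
then an $m\times N$ Gaussian matrix satisfies $\w$-NSP$(T,\Tt,C)$ with probability greater than $1-\epsilon$.
\end{thm}

Since $\alpha\rho\le1$ and $\sigma\le\w^2k+s$, this contains the simplified form \cite[Theorem 5]{MS}. The proof has three parts. The Cauchy--Schwarz inequality removes the weights from the problem (Proposition~\ref{prop:reduce}). Each row of $A$ then contracts an exponential moment of the remaining bad vectors (Lemma~\ref{lem:row}). Finally, the initial value of that moment is bounded by a product of one-dimensional integrals. Beyond calculus, we use only the rotation invariance of the Gaussian law and the almost everywhere differentiability of convex functions. The uniform versions \cite[Corollaries 14 and 17]{MS} follow by a union bound.

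\medskip
\noindent{\bf The link with recovery:} For completeness we also prove the deterministic theorem of \cite{MS}. Here the argument is the standard one.

\begin{thm}[{\cite[Theorem 4]{MS}}]\label{thm:char}
Assume that $\w>0$ or $s\ge1$. The following are equivalent.
\begin{enumerate}
\item[(i)] Whenever $x$ is $k$-sparse and $|\supp(x)\triangle\Tt|\le s$, the only solution of \eqref{eq:wl1} with $y=Ax$ is $x$.
\item[(ii)] $A$ satisfies $\w$-NSP$(k,s,C)$ for some $C<1$.
\end{enumerate}
\end{thm}

The case $\w=s=0$ is not excluded in \cite{MS}, but it has to be, since the zero matrix then satisfies (ii).

\section{Weighted null space property}

We first prove Theorem~\ref{thm:char}. We then give a sufficient condition for \eqref{eq:nsp} in which the support estimate enters through a single number.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Put $\Delta:=\|h_{T^c}\|_1-\w\|h_T\|_1-(1-\w)\|h_S\|_1$. If $S=T\triangle\Tt$, comparing the coefficients of each $|h_i|$ shows that $\Delta=\|h_{T^c}\|_{1,\w}-\|h_T\|_{1,\w}$. So for $x$ supported in $T$,
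\[
\|x+h\|_{1,\w}-\|x\|_{1,\w}\ge\Delta,\qquad\text{with equality when }x=-h_T .
\]
Hence (i) is equivalent to the statement
\begin{equation}\label{eq:strict}
\Delta>0\quad\text{for all } h\in\ker A\setminus\{0\},\ |T|\le k,\ |S|\le s .
\end{equation}
To deduce \eqref{eq:strict} from (i), first replace $T$ by $T\cap\supp(h)$, which leaves $\Delta$ unchanged, and then take $x=-h_T$ and $\Tt=T\triangle S$.

Under \eqref{eq:strict}, the finitely many ratios $(\w\|h_T\|_1+(1-\w)\|h_S\|_1)/\|h_{T^c}\|_1$ are continuous and less than $1$ on the unit sphere of $\ker A$. Compactness gives (ii). Conversely, (ii) gives $\Delta\ge(1-C)\|h_{T^c}\|_1$. If $h_{T^c}=0$, then (ii) forces $\w\|h\|_1+(1-\w)\|h_S\|_1=0$ for all $|S|\le s$, so $h=0$. This proves \eqref{eq:strict}.
\end{proof}

\begin{prop}\label{prop:reduce}
Let $|T|\le k$ and $\beta\ge0$, and suppose that
\begin{equation}\label{eq:spread}
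\|h_{T^c}\|_1>\beta\quad\text{for every unit vector }h\in\ker A .
\end{equation}
\begin{enumerate}
\item[(a)] If $|T\triangle\Tt|\le s$ and $\beta=C^{-1}\sqrt\sigma$, then $A$ satisfies $\w$-NSP$(T,\Tt,C)$.
\item[(b)] If $\beta=C^{-1}\sqrt{\w^2k+s}$, then \eqref{eq:nsp} holds for this $T$, all $|S|\le s$ and all $h\in\ker A$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\nu:=\w\mathbf 1_T+(1-\w)\mathbf 1_S$. The left side of \eqref{eq:nsp} equals $\sum_i\nu_i|h_i|\le\|\nu\|_2\|h\|_2$, so it suffices to check that $\|\nu\|_2\le C\beta$. In case (a), where $S=T\triangle\Tt$,
\[
\|\nu\|_2^2=\w^2|T\cap\Tt|+|T\setminus\Tt|+(1-\w)^2|\Tt\setminus T|
=\w^2|\Tt|-2\w|\Tt\setminus T|+|S|\le\sigma .
\]
In case (b), $\|\nu\|_2^2=\w^2|T|+2\w(1-\w)|T\cap S|+(1-\w)^2|S|\le\w^2k+(1-\w^2)s$.
\end{proof}

\section{Gaussian Matrices}

It remains to show that \eqref{eq:spread} is likely. We prove the following statement, and deduce from it Theorem~\ref{thm:main} and the uniform bounds.

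\begin{thm}\label{thm:gauss}
Let $T\subset\{1,\dots,N\}$ and $\beta\ge0$, and set $W:=\sqrt{|T|+\kappa}+\beta\sqrt{2L}$. If $\sqrt{m+1}>W$, then an $m\times N$ Gaussian matrix violates \eqref{eq:spread} with probability less than $\exp\big(-(\sqrt{m+1}-W)^2\big)$.
\end{thm}

Fix $0<\xi<1/2$ and put $\lambda:=1-2\xi$. For a nonempty compact set $V$ of unit vectors in $\R^N$ and a Gaussian vector $g$, define
\[
H_V(u):=\max_{v\in V}|\langle u,v\rangle|,\qquad \Phi(V):=\E\,e^{\xi H_V(g)^2},
\]
and let $\Phi(\emptyset):=0$. A $d$-dimensional subspace has a unit sphere with $\Phi=\lambda^{-d/2}$, and a single point has $\Phi=\lambda^{-1/2}$. Therefore
\begin{equation}\label{eq:range}
\lambda^{-1/2}\le\Phi(V)\le\lambda^{-N/2}\qquad\text{whenever }V\neq\emptyset .
\end{equation}
For a subspace, one random equation removes one dimension and so multiplies $\Phi$ by $\sqrt\lambda$. The next lemma says that, on average, it does at least as well for every set.

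\begin{lemma}\label{lem:row}
If $V$ is a compact set of unit vectors and $a$ is a Gaussian vector, then
\[
\E\,\Phi(V\cap a^\perp)\le\sqrt\lambda\;\Phi(V).
\]
\end{lemma}

\begin{proof}
We may assume $V\ne\emptyset$. Write $H=H_V$, take $g$ independent of $a$, and set
\[
f(\tau):=e^{\xi H(g+\tau a)^2},\qquad\tau\in\R .
\]
For $v\in a^\perp$ we have $\langle g,v\rangle=\langle g+\tau a,v\rangle$ for every $\tau$. So $\E\,\Phi(V\cap a^\perp)\le\E\inf f$, and it is enough to prove the identity
\begin{equation}\label{eq:identity}
\E\inf f=\sqrt\lambda\;\Phi(V).
\end{equation}
Since $f$ is convex, it descends monotonically from $f(0)$ to its infimum, and
\begin{equation}\label{eq:descent}
f(0)-\inf f=\int_0^\infty(-f'(\tau))_+\,d\tau+\int_{-\infty}^0(f'(\tau))_+\,d\tau .
\end{equation}
Replacing $a$ by $-a$ shows that the two integrals have the same expectation.

We now find the law of $f'(\tau)$ for fixed $\tau$. At almost every $u$, the convex function $H$ is positive and differentiable. Its gradient there is, up to sign, a maximizer $v\in V$. Thus $\nabla H(u)$ is a unit vector and $\langle u,\nabla H(u)\rangle=H(u)$. With $r:=\sqrt{1+\tau^2}$, the vectors
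\[
u:=(g+\tau a)/r,\qquad u':=(\tau g-a)/r
\]
are independent Gaussian vectors, and $a=(\tau u-u')/r$. Put $X:=H(u)$ and $\gamma:=\langle u',\nabla H(u)\rangle$. Whatever $\tau$ is, $X$ has the law of $H(g)$, and $\gamma$ is standard normal and independent of $X$. By homogeneity, $H(g+\tau a)=rX$, and its derivative in $\tau$ is $\langle a,\nabla H(u)\rangle=(\tau X-\gamma)/r$. Hence
\[
\E(-f'(\tau))_+=2\xi\,\E\Big[e^{\xi X^2}\,X\,(\gamma-\tau X)_+\,e^{\xi(\tau X)^2}\Big].
\]
Integrate over $\tau>0$, using Tonelli's theorem and the substitution $z=\tau X$. Then \eqref{eq:descent} becomes
\[
\Phi(V)-\E\inf f=c\,\Phi(V),\qquad c:=4\xi\,\E\int_0^\infty(\gamma-z)_+e^{\xi z^2}\,dz .
\]
The constant $c$ does not depend on $V$, so we can read it off from the case of a single point. There $\inf f=1$ almost surely and $\Phi(V)=\lambda^{-1/2}$. This gives $c=1-\sqrt\lambda$, which is \eqref{eq:identity}.
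\end{proof}

Applying the lemma to the $m$ independent rows of $A$ in turn gives $\E\,\Phi(V\cap\ker A)\le\lambda^{m/2}\Phi(V)$. (By compactness, $\Phi(V\cap\ker A)$ is upper semicontinuous in $A$, hence measurable.) Together with the lower bound in \eqref{eq:range}, this yields
\begin{equation}\label{eq:escape}
\P(V\cap\ker A\ne\emptyset)\le\lambda^{(m+1)/2}\,\Phi(V).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
We apply \eqref{eq:escape} to $V:=\{h:\|h\|_2=1,\ \|h_{T^c}\|_1\le\beta\}$, which we may assume is nonempty. Write
\[
M:=\sqrt{m+1},\qquad t:=\sqrt{2L},\qquad D:=\sqrt{|T|+\kappa},\qquad b:=\beta t,
\]
so that $W=D+b<M$. Let $Y_i:=|g_i|$ for $i\in T$ and $Y_i:=(|g_i|-t)_+$ for $i\notin T$, and put $Z:=\|Y\|_2$. For every $h\in V$,
\begin{equation}\label{eq:split}
|\langle g,h\rangle|\le\sum_iY_i|h_i|+t\|h_{T^c}\|_1\le Z+b .
\end{equation}

The variable $Z^2$ is a sum of independent terms. Let $0<\zeta<1/2$, $\mu:=\sqrt{1-2\zeta}$ and $q:=\zeta/(1-2\zeta)$, and note that $1-\mu\le\mu^{-1}-1\le q$. For $i\in T$ we have $\E e^{\zeta Y_i^2}=\mu^{-1}\le1+q$. For $i\notin T$, since $z\mapsto e^{-z^2/2}$ has Lipschitz constant $e^{-1/2}$,
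\begin{align}
\E e^{\zeta Y_i^2}-1
&=\sqrt{\tfrac2\pi}\,e^{-t^2/2}\int_0^\infty\big(e^{-(\mu z)^2/2}-e^{-z^2/2}\big)e^{-tz}\,dz\nonumber\\
&\le(1-\mu)\sqrt{\tfrac{2}{\pi e}}\;\frac{e^{-t^2/2}}{t^2}=(1-\mu)\frac{\kappa}{N}\le\frac{q\kappa}{N}.\label{eq:soft}
\end{align}
Multiplying over $i$, we get
\begin{equation}\label{eq:mgf}
\E e^{\zeta Z^2}\le\exp\Big(\frac{\zeta D^2}{1-2\zeta}\Big).
\end{equation}

Now choose $\lambda=W^2/M^2$, so $\xi=(1-\lambda)/2$, and let $\theta:=1-\lambda b/W=2\xi+\lambda D/W$. By Cauchy--Schwarz, $(Z+b)^2\le Z^2/\theta+bW/\lambda$. Using \eqref{eq:split}, and \eqref{eq:mgf} with $\zeta=\xi/\theta<1/2$, we find
\[
\Phi(V)\le\exp\Big(\frac{\xi D^2}{\theta-2\xi}+\frac{\xi bW}{\lambda}\Big)
=\exp\Big(\frac{\xi W^2}{\lambda}\Big)=e^{(M^2-W^2)/2}.
\]
So \eqref{eq:escape} reads
\begin{equation}\label{eq:final}
\P(V\cap\ker A\ne\emptyset)\le(W/M)^{M^2}e^{(M^2-W^2)/2}.
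\end{equation}
With $\delta:=M-W$, we have $M^2\ln(1-\delta/M)<-M\delta-\delta^2/2$ and $(M^2-W^2)/2=M\delta-\delta^2/2$. The right side of \eqref{eq:final} is therefore less than $e^{-\delta^2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta=C^{-1}\sqrt\sigma$. Since $|T|\le s+\alpha\rho k$ and $m/\sqrt{m+1}<\sqrt{m+1}$, condition \eqref{eq:m} gives $\sqrt{m+1}-W\ge\sqrt{2\ln\epsilon^{-1}}$. By Theorem~\ref{thm:gauss}, \eqref{eq:spread} fails with probability less than $\epsilon^2<\epsilon$. Proposition~\ref{prop:reduce}(a) completes the proof.
\end{proof}

\begin{rem}
A reader willing to quote Gordon's theorem can skip Lemma~\ref{lem:row} and stop at \eqref{eq:mgf}. Letting $\zeta\to0$ there gives $\E Z^2\le D^2$, so by \eqref{eq:split} the Gaussian width of $V$ is at most $W$. This proves Theorem~\ref{thm:main} with no dual cone, though without the improved probability. Gordon's theorem also bounds $\min_{v\in V}\|Av\|_2$ from below, which matters for noisy data. Inequality \eqref{eq:escape} concerns only the kernel, which is all that Theorem~\ref{thm:main} requires.
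\end{rem}

\begin{cor}\label{cor:uniform}
Let $1\le s\le k$ and $W_0:=\sqrt{k+\kappa}+C^{-1}\sqrt{2(\w^2k+s)L}$, and let $A$ be an $m\times N$ Gaussian matrix.
\begin{enumerate}
\item[(a)] Fix $\Tt$. If $\sqrt{m+1}\ge W_0+\sqrt{\ln\epsilon^{-1}+s\ln(eN/s)}$, then with probability greater than $1-\epsilon$, $A$ satisfies $\w$-NSP$(T,\Tt,C)$ simultaneously for all $T$ with $|T|\le k$ and $|T\triangle\Tt|\le s$.
\item[(b)] If $\sqrt{m+1}\ge W_0+\sqrt{\ln\epsilon^{-1}+kL}$, then with probability greater than $1-\epsilon$, $A$ satisfies $\w$-NSP$(k,s,C)$.
\end{enumerate}
\end{cor}

\begin{proof}
There are at most $\sum_{i\le s}\binom Ni\le(eN/s)^s$ sets $T$ in (a), and at most $(eN/k)^k=e^{kL}$ in (b). Apply Theorem~\ref{thm:gauss} to each of them with $\beta=C^{-1}\sqrt{\w^2k+s}$, for which $W\le W_0$. Sum the failure probabilities and use Proposition~\ref{prop:reduce}(b).
\end{proof}

Since $\sqrt{k+\kappa}\le\big(1+(2\pi e^3)^{-1/4}L^{-1/2}\big)\sqrt{k+s}$, the conditions on $m$ in \cite[Corollaries 14 and 17]{MS} imply those in (a) and (b), respectively.

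\begin{rem}
For unweighted recovery, take $\beta=\sqrt k$ and $|T|=k$, so that $W^2\ge2kL$. Summing \eqref{eq:final} over the $\binom Nk\le e^{W^2/2}$ supports bounds the failure probability by $\big(eW^2/(m+1)\big)^{(m+1)/2}$ when $m+1>W^2$. As $k/N\to0$ we have $W^2\sim2kL$. The same proof thus reaches the constant $2e$ in the strong threshold $m\sim2e\,k\ln(N/k)$ of Donoho and Tanner \cite{DT}.
\end{rem}

\end{document}
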